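\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{{\mathsf T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Universality of the Schr\"odinger equation]{Universality of the Schr\"odinger equation: Dense solutions without joint universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A16, 47D08; Secondary 34L40, 30K20}
\keywords{Universality, linear dynamics, weak mixing, Herrero's problem, complex potential}

\begin{document}
\begin{abstract}
We prove that every non-zero initial state in $L^2(0,\infty)$ can be made universal by an arbitrarily small complex potential which is smooth, independent of time and tends to zero at infinity. That is, the solution of the Schr\"odinger equation approximates every element of $L^2(0,\infty)$, and it does so along every arithmetic progression of times. The norms of the evolution operators may grow as slowly as we please. No two solutions are jointly universal. Hence the Schr\"odinger equation gives a negative answer to Herrero's problem for strongly continuous semigroups.
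\end{abstract}
\maketitle

\section{Introduction and Main results}
\subsection{Introduction}
By Voronin's theorem \cite{Vo}, the shifts $\zeta(s+i\tau)$ approximate every zero-free analytic function on suitable compact subsets of the strip $1/2<\Re s<1$. Reich \cite{Re} showed that $\tau$ may be confined to an arithmetic progression. Sourmelidis \cite{So} interpreted such results as statements about dense orbits of a $C_0$-semigroup. The passage from continuous to discrete shifts then becomes a case of a theorem of Conejero, M\"uller and Peris \cite{CMP}. Andersson \cite{An} removed the hypotheses that remained in \cite{So}.

Discrete universality is thus a formal consequence of continuous universality. Joint universality, on the other hand, enters \cite[\S4]{So} as an assumption. The weakest form of the question whether it is also a formal consequence is the following:

{\it If a $C_0$-semigroup $(T_t)$ on a space $X$ has a dense orbit, are there $f,g\in X$ such that $\{(T_tf,T_tg):t\geq0\}$ is dense in $X\times X$?}

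For a single operator this is Herrero's problem \cite{He}. It was solved in the negative by De la Rosa and Read \cite{DR}, and on Hilbert space by Bayart and Matheron \cite{BM}. For semigroups the question is recorded as open in \cite{MV}. The answer is positive for the semigroups generated by first order differential operators that were studied by Kalmes \cite{Ka}. The recent preprint \cite{Inv} constructs an invertible counterexample to Herrero's problem for which all non-zero orbits are dense. If that operator has a bounded logarithm, which we have not determined, it also yields an abstract example in continuous time. All these operators are built for the purpose.

We show that the phenomenon occurs for the equation
\begin{equation}\label{schr}
i\partial_tu=-\partial_x^2u+V(x)u,\qquad x>0,\qquad u(t,0)=0,
\end{equation}
in the unweighted space $L^2:=L^2(0,\infty)$. Many evolution equations are known to have dense orbits in suitable spaces; see \cite{DSW} and the survey \cite{CLMP}. The usual criteria prove weak mixing at the same time, so they cannot apply to \eqref{schr}. Closer in spirit to our result are the hypercyclic finite rank perturbations of unitary operators of Shkarin \cite{Sh} and Grivaux \cite{Gr}, and the small decaying complex potentials with unexpected spectra of B\"ogli \cite{Bo}. Those constructions produce many eigenvectors, whereas our operators can have none.

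\subsection{Main results}
For a bounded measurable $V$, let $H_V:=-d^2/dx^2+V$ with the Dirichlet condition at $0$, and let $U_V(t):=e^{-itH_V}$ be the group which solves \eqref{schr}. Let $\mathcal X$ be the Fr\'echet space of smooth functions $[0,\infty)\to\mathbb C$ which tend to zero at infinity together with all their derivatives.

\begin{Theorem}\label{main}
Let $W:[0,\infty)\to\mathbb R$ be continuous with $W(x)\to0$ and $H_W\geq0$, for instance $W=0$. Let $\varepsilon>0$, let $\mathcal F\subseteq L^2\setminus\{0\}$ be countable, and let $\omega:[0,\infty)\to(1,\infty)$ be continuous with $\omega(t)\to\infty$. Then there is $V\in\mathcal X$ with
\[
\|V-W\|_\infty\leq\varepsilon,\qquad \|U_V(t)\|\leq\omega(|t|)\quad(t\in\mathbb R),
\]
such that $\{U_V(hn)f:n\geq1\}$ is dense in $L^2$ for every $f\in\mathcal F$ and every $h>0$.
\end{Theorem}

\begin{Theorem}\label{joint}
If $V$ is bounded and $f,g\in L^2$, then $\{(U_V(t)f,U_V(t)g):t\in\mathbb R\}$ is not dense in $L^2\times L^2$. Consequently, there is $V\in\mathcal X$ such that the $C_0$-semigroup $(U_V(t))_{t\geq0}$ is hypercyclic but not weakly mixing.
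\end{Theorem}

A bounded group has no dense orbit, so the condition $\omega(t)\to\infty$ is necessary. The condition on $W$ is necessary as well.

\begin{Theorem}\label{sharp}
A real continuous function $W$ with $W(x)\to0$ is a uniform limit of potentials with hypercyclic Schr\"odinger semigroups if and only if $H_W\geq0$.
\end{Theorem}

To prove Theorem \ref{main} we start from a real potential with dense pure point spectrum and give finitely many norming constants complex values. The spectrum does not change, so the evolution can still only rotate the coefficients of an eigenfunction expansion. To change their moduli, we spread one norming constant over $N+1$ nearby eigenvalues according to a binomial law with a \emph{complex} parameter. For a long time this cluster of real eigenvalues acts like a single non-real eigenvalue, placed at the mean of the law. The main work is to prove this in the norm of $L^2$, and to show that the potential hardly changes. Baire's theorem then completes the proof.

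\subsection{Structure and notations}
Section \ref{prelim} contains the material from linear dynamics and spectral theory. The main results are proved in Section \ref{proofs}. In Section \ref{shifts} we return to vertical shifts of analytic functions, and Section \ref{multi} concerns other dimensions.

We write $[f,g]:=\int_0^\infty fg$ for the \emph{bilinear} pairing, and $\|f\|_x$ for the norm in $L^2(0,x)$. The notations $a\ll b$ and $a=O(b)$ are synonymous.

\section{Linear dynamics and spectral theory}\label{prelim}
A $C_0$-semigroup $(T_t)_{t\geq0}$ is \emph{hypercyclic} if some vector has a dense orbit. It is \emph{weakly mixing} if $(T_t\oplus T_t)_{t\geq0}$ is hypercyclic.

\begin{Theorem*}[Conejero--M\"uller--Peris \cite{CMP}]
Let $(T_t)_{t\geq0}$ be a $C_0$-semigroup on a Banach space. If $\{T_tf:t\geq0\}$ is dense, then so is $\{T_{hn}f:n\geq1\}$ for every $h>0$.
\end{Theorem*}

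\begin{Theorem*}[Spectral averaging; see {\cite[\S4]{CH}}]
Let $H$ be self-adjoint, let $\chi\geq0$ be a bounded operator, and let $\mathcal N\subseteq\mathbb R$ be a Borel set of measure zero. For every vector $u$ we have $\mathbf 1_{\mathcal N}(H+s\chi)\chi^{1/2}u=0$ for almost all $s\in\mathbb R$.
\end{Theorem*}

We also use two elementary facts. First, if $V_n\to V$ uniformly, then $U_{V_n}(t)\to U_V(t)$ in norm, locally uniformly in $t$; this follows from Duhamel's formula. Second, if $v$ solves a homogeneous linear differential equation of order $n$ with leading coefficient $1$ and bounded coefficients, then on every interval $J$ of length one
\begin{equation}\label{local}
\sup_J|v^{(m)}|\ll\|v\|_{L^2(J)},\qquad 0\leq m\leq n.
\end{equation}

\subsection{A real potential with pure point spectrum}
For a real bounded $V$, let $\varphi_E$ be the solution of $-\varphi''+V\varphi=E\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$. Put $r_E:=(\varphi_E^2+\varphi_E'^2)^{1/2}$. The transform $f\mapsto[f,\varphi_E]$ identifies $H_V$ with multiplication by $E$ in $L^2(\mu)$, where $\mu$ is the spectral measure. Point evaluations are uniformly bounded on the domain of $H_V$, so that $\int\varphi_E(x)^2(1+E^2)^{-1}d\mu(E)\ll1$. Integrating against $(1+x)^{-2}dx$ and using \eqref{local}, we recover the classical fact that $r_E$ is polynomially bounded for $\mu$-almost all $E$.

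Decaying potentials with pure point spectrum are well known \cite{KU}. We need the second estimate in \eqref{decay} below, so we give a construction. It follows the barrier method of \cite{SS,KMP}.

\begin{Lemma}\label{base}
Let $W$ and $\varepsilon$ be as in Theorem \ref{main}. There is a real $V_0\in\mathcal X$ with $\|V_0-W\|_\infty<\varepsilon$ such that the set $\Lambda$ of eigenvalues of $H_{V_0}$ is a dense subset of $(0,\infty)$ and $(\varphi_\lambda)_{\lambda\in\Lambda}$ is an orthogonal basis of $L^2$. Moreover, for every $\lambda\in\Lambda$ there is $A_\lambda$ such that
\begin{equation}\label{decay}
r_\lambda(x)\ll_\lambda\exp(-x^{1/6}),\qquad r_\lambda(x)\leq(2+x)^{A_\lambda}r_\lambda(y)\quad(0\leq y\leq x).
\end{equation}
\end{Lemma}

\begin{proof}
Put $\delta:=\varepsilon/20$. Take $R$ so large that $|W|<\delta$ on $[R,\infty)$ and that there are smooth real $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ on $[0,R]$, $\chi_1=0$ on $[2R,\infty)$ and $e:=\chi_1'^2+\chi_2'^2\leq\delta$. Choose a smooth compactly supported $W_1$ with $W+2\delta\leq W_1\leq W+3\delta$ on $[0,2R]$ and $0\leq W_1\leq4\delta$ elsewhere. Then $\|W_1-W\|_\infty\leq\varepsilon/4$. Since $W_1-e\geq W$ on $[0,2R]$ and $W_1-e\geq0$ on $[R,\infty)$, we have on the form domain
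\[
\int|u'|^2+W_1|u|^2=\sum_{j=1,2}\int|(\chi_ju)'|^2+(W_1-e)|\chi_ju|^2\geq0.
\]

To the right of $2$ and of the support of $W_1$ we place consecutive blocks. For each $n\geq n_0$ in turn there are $\lfloor n\log n\rfloor$ blocks of length $n^2$. On the $l$-th of them put
\[
W_2(x):=n^{-1}(1+\cos2\xi x),\qquad \xi^2=l/(2n),
\]
multiplied by a fixed smooth cutoff within distance one of either end. Then $W_2\in\mathcal X$, and $0\leq W_2\leq\varepsilon/4$ if $n_0$ is large. The blocks with index $n$ lie in $x\ll n^5$. Fix a non-zero smooth $\chi$ supported in $(0,1)$ with $0\leq\chi\leq1$. We shall take $V_0=W_1+W_2+s\chi$ for some $s\in[0,\varepsilon/4]$, so that $H_{V_0}\geq0$.

For integers $1\leq a<b$, the Dirichlet operator on $[a,b]$ does not depend on $s$, and it has $O(b)$ eigenvalues in any fixed bounded set. By the Borel--Cantelli lemma there is a Borel null set $\mathcal N\ni0$ with the following property: if $E\notin\mathcal N$, then for all large $b$ and all $a<b$, the distance from $E$ to these eigenvalues is at least $b^{-4}$. Subtracting from $\varphi_E$ its linear interpolant on $[a,b]$ and using \eqref{local}, we obtain
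\begin{equation}\label{nonres}
\sup_{[a,b]}r_E\ll b^5\big(r_E(a)+r_E(b)\big).
\end{equation}
We apply spectral averaging to a countable dense set of vectors $u$. Since $\chi^{1/2}\varphi_E\neq0$ for every $E$, we find $s$ with $\mu(\mathcal N)=0$. This fixes $V_0$.

Let $E>0$, $E\notin\mathcal N$, and suppose that $r_E$ is polynomially bounded. For every large $n$ there is a block with $|n^{-1}+\xi^2-E|\leq1/(4n)$. Away from its ends, $\varphi_E''+\xi^2\varphi_E=Q\varphi_E$ with $Q=n^{-1}+\xi^2-E+n^{-1}\cos2\xi x$. Define $p=(p_1,p_2)$ by
\[
\varphi_E=p_1\cos\xi x+p_2\sin\xi x,\qquad \varphi_E'=\xi(p_2\cos\xi x-p_1\sin\xi x).
\]
Then $|p'|\ll|p|/n$ and $(p_1p_2)'=\xi^{-1}Q(p_1^2\cos^2\xi x-p_2^2\sin^2\xi x)$. The mean values of $Q\cos^2\xi x$ and $-Q\sin^2\xi x$ are at least $1/(8n)$. Hence, over one period, $p_1p_2$ increases by at least $c|p|^2/n$, where $c>0$ and $p$ may be evaluated at either end.

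Let $y_n$ be an integer nearest to the centre of the block. We follow the solution forwards from $y_n$ if $p_1p_2\geq0$ there, and backwards otherwise. After one period $|p_1p_2|\geq c|p(y_n)|^2/n$, and each of the next $\gg n^2$ periods multiplies $|p_1p_2|$ by at least $1+c/n$. The polynomial bound therefore forces $r_E(y_n)\ll e^{-c'n}$ with $c'>0$. Now \eqref{nonres} on $[y_n,y_{n+1}]$ gives the first estimate in \eqref{decay} for $r_E$.

Thus $\mu$-almost every $E$ is an eigenvalue, and the spectrum is pure point. Every eigenvalue is an atom of $\mu$, so it lies outside $\mathcal N$, is positive, and satisfies the first estimate. The eigenvalues are dense because the essential spectrum is $[0,\infty)$.

Finally, let $x$ be large and $1\leq y\leq x$. Gronwall's inequality gives $r_\lambda(y)\geq e^{-O(x)}$, so $r_\lambda(b)\leq r_\lambda(y)$ for $b=\lceil x^7\rceil$. The second estimate follows from \eqref{nonres} with $a=\lfloor y\rfloor$. The cases where $y<1$ or $x$ is bounded only affect $A_\lambda$.
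\end{proof}

From now on $V_0$ is fixed and $\rho_\lambda:=\|\varphi_\lambda\|^{-2}$. If $z\to\lambda$ through $\Lambda\setminus\{\lambda\}$, then $\rho_z^{1/2}\varphi_z\to0$ weakly, while $\varphi_z\to\varphi_\lambda$ locally uniformly. Therefore
\begin{equation}\label{smallrho}
\rho_z\to0\qquad(z\to\lambda,\ z\in\Lambda\setminus\{\lambda\}).
\end{equation}

\subsection{Complex norming constants}
We use the finite rank case of the Gel'fand--Levitan transformation \cite{GL}, also known as double commutation \cite{GT}.

A \emph{weight} is a function $w:\Lambda\to\mathbb C\setminus\{0\}$ which equals $\rho$ outside a finite set $F$. Let $\Phi$ be a column vector of real functions forming a basis of $\operatorname{span}\{\varphi_\nu:\nu\in F\}$. Define a constant symmetric matrix $C$ and a Gram matrix $G(x)$ by
\[
\Phi(x)^\tr C\Phi(y)=\sum_{\nu\in F}(w_\nu-\rho_\nu)\varphi_\nu(x)\varphi_\nu(y),\qquad G(x):=\int_0^x\Phi\Phi^\tr.
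\]
We call $w$ \emph{admissible} if $D_w:=\det(I+GC)$ has no zero in $[0,\infty)$. In that case the matrix $M:=C(I+GC)^{-1}$ is symmetric and $M'=-M\Phi\Phi^\tr M$. With $\mathbf f(x):=\int_0^x\Phi f$, we put
\[
V_w:=V_0-2(D_w'/D_w)'=V_0-2(\Phi^\tr M\Phi)',\qquad S_wf:=f-\Phi^\tr M\mathbf f.
\]
We also write $\psi_\nu:=S_w\varphi_\nu$ and $U_w:=U_{V_w}$. The objects $D_w$, $V_w$ and $S_w$ do not change if we change the basis or enlarge $F$. Direct calculation gives
\begin{equation}\label{ident}
S_w\Phi=(I+GC)^{-1}\Phi,\qquad \int_0^x(S_wf)(S_wg)=\int_0^xfg-\mathbf f^\tr M\mathbf g.
\end{equation}
This calculation is valid for any constant symmetric $C$ for which $I+GC$ is invertible.

\begin{Lemma}\label{GLlemma}
Let $w$ be admissible. Then $V_w\in\mathcal X$, and $S_w$ is bounded and invertible on $L^2$. For all $\nu\in\Lambda$ we have $H_{V_w}\psi_\nu=\nu\psi_\nu$ and $\psi_\nu'(0)=1$. Moreover $[\psi_\lambda,\psi_\nu]=\delta_{\lambda\nu}/w_\nu$ and
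\begin{equation}\label{groupbound}
\sup_t\|U_w(t)\|\leq\|S_w\|^2+\sum_{\nu\in F}|w_\nu|\,\|\psi_\nu\|^2.
\end{equation}
\end{Lemma}

\begin{proof}
Enlarge $F$ so that it contains the eigenvalues in question, and take $\Phi=(\varphi_\nu)_{\nu\in F}$. At infinity $I+GC$ tends to $\operatorname{diag}(w_\nu/\rho_\nu)$, so $M$ is bounded. Hence $V_w\in\mathcal X$. Also, $S_w-I$ is a Volterra operator with square integrable kernel, so $S_w$ is invertible.

Let $\Psi:=S_w\Phi$, $\sigma:=\Phi^\tr C\Psi=\Phi^\tr M\Phi$ and $L:=\operatorname{diag}(\nu)$. Differentiating $(I+GC)\Psi=\Phi$ twice gives $\Psi(0)=0$, $\Psi'(0)=\Phi'(0)$ and
\[
(I+GC)\Psi''+2\sigma'\Phi+(\Phi'\Phi^\tr-\Phi\Phi'^\tr)C\Psi=(V_0-L)\Phi.
\]
By Green's formula, $\Phi'\Phi^\tr-\Phi\Phi'^\tr=GL-LG$. Since $LC=CL$, the third term equals $(I+GC)L\Psi-L\Phi$. Thus $-\Psi''+(V_0-2\sigma')\Psi=L\Psi$.

The values $[\psi_\lambda,\psi_\nu]$ follow from \eqref{ident} as $x\to\infty$. Finally, let $P$ be the orthogonal projection onto the span of $\Phi$, and let $S_w^\tr$ be the transpose of $S_w$ for $[\cdot,\cdot]$. Then
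\[
U_w(t)=S_wU_{V_0}(t)(I-P)S_w^\tr+\sum_{\nu\in F}e^{-it\nu}w_\nu[\,\cdot\,,\psi_\nu]\psi_\nu,
\]
because both sides agree on every $\psi_\lambda$. This proves \eqref{groupbound}.
\end{proof}

In particular, every $f\in L^2$ has the unconditionally convergent expansion $f=\sum_\nu w_\nu[f,\psi_\nu]\psi_\nu$. For fixed $F$, admissibility is an open condition, since $I+GC$ is continuous and invertible on $[0,\infty]$. For the same reason $V_w\in\mathcal X$ and $S_w$ depend continuously on $(w_\nu)_{\nu\in F}$.

\begin{Lemma}\label{nonzero}
Let $w$ be admissible, $\lambda\in\Lambda$ and $f\in L^2\setminus\{0\}$. There is $\nu\in\Lambda$ such that $[f,\psi_\lambda]$ can be made non-zero by an arbitrarily small change of $w_\nu$.
\end{Lemma}

\begin{proof}
For $\nu\in\Lambda$ put $a(x):=\int_0^x\psi_\nu^2$ and $b(x):=\int_0^x\psi_\nu\psi_\lambda$. By \eqref{ident} we have $(I+GC)^{-1}G=\int_0^x\Psi\Psi^\tr$. The formula for the inverse of a rank one perturbation shows that adding $c$ to $w_\nu$ replaces $\psi_\lambda$ by $\psi_\lambda-c\psi_\nu b/(1+ca)$. Suppose that the lemma is false. Expanding in powers of $c$, we get
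\begin{equation}\label{moments}
\int_0^\infty f\psi_\nu b\,q(a)\,dx=0
\end{equation}
for every $\nu$ and every polynomial $q$, hence for every entire function $q$.

Let $\nu$ be large, and write $\varphi_\nu=R\sin\vartheta$ and $\varphi_\nu'=\sqrt\nu R\cos\vartheta$ with $R>0$. Uniformly in $x$ we have $\vartheta'=\sqrt\nu+O(\nu^{-1/2})$ and $R'/R=O(\nu^{-1/2})$. For $z$ in the fixed set $F$, Green's formula gives $\int_0^x\varphi_z\varphi_\nu=O(\nu^{-1/2}R(x))$. Hence $\psi_\nu=R\,(\sin\vartheta+O(\nu^{-1/2}))$.

Fix $\delta>0$, and let $|\sin\vartheta(x_0)|>\delta$. If $\nu\geq\nu_0(\delta)$, then every interval $J$ with endpoint $x_0$ satisfies
\[
2\,\Big|\Im\int_J\psi_\nu^2\Big|<\Re\int_J\psi_\nu^2.
\]
Indeed, if $\vartheta$ varies by less than $\pi$ on $J$, then the mean of $\sin^2\vartheta$ on $J$ is $\gg_\delta1$. Otherwise we cut $J$ into pieces on which $\vartheta$ varies by between $\pi$ and $2\pi$, and argue on each piece.

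Thus $a(x)-a(x_0)$ lies in the double sector $2|\Im\zeta|\leq|\Re\zeta|$, and its real part has the sign of $x-x_0$. The entire function $q_0(\zeta):=\pi^{-1/2}\int_\zeta^{+\infty}e^{-s^2}ds$ is bounded on this double sector. It tends to $1$ on the left and to $0$ on the right. Taking $q(\zeta)=q_0(n(\zeta-a(x_0)))$ in \eqref{moments} and letting $n\to\infty$, we find $\int_0^{x_0}f\psi_\nu b=0$.

The zeros of $\psi_\nu$ and of $b'$ are isolated, so $\psi_\nu b\neq0$ almost everywhere. Therefore $f=0$ almost everywhere on the open set where $|\sin\vartheta|>\delta$. Its complement in $[0,X]$ has measure $O(\delta X)$ for $X\geq1$. As $\delta$ is arbitrary, $f=0$, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{proofs}
The following proposition is the heart of the paper.

\begin{Proposition}\label{key}
Let $w$ be an admissible weight with no value in $(-\infty,0]$, equal to $\rho$ outside the finite set $F$, and let $\psi_\nu=S_w\varphi_\nu$. Let $c_\lambda\in\mathbb C\setminus\{0\}$ for $\lambda\in F$, and let $\delta>0$. There are a sequence of times $t\to\infty$ and admissible weights $\tilde w=\tilde w(t)$ such that, along this sequence,
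\begin{enumerate}
\item $V_{\tilde w}\to V_w$ in $\mathcal X$;
\item $\sup_\tau\|U_{\tilde w}(\tau)\|$ stays bounded;
\item $\limsup\|U_{\tilde w}(t)\psi_\lambda-c_\lambda\psi_\lambda\|\leq\delta$ for $\lambda\in F$, and $U_{\tilde w}(t)\psi_\nu\to\psi_\nu$ for $\nu\notin F$.
\end{enumerate}
\end{Proposition}

\subsection{Complex binomial laws}
Let $c=|c|e^{-i\alpha}\neq0$ with $\pi\leq\alpha<3\pi$. For large $N$ put $\theta:=2\alpha/N$, $q:=e^{-i\theta}$ and $a:=1/2+iy$, where the real number $y$ is defined by
\[
\cos(\theta/2)+2y\sin(\theta/2)=|c|^{1/N}.
\]
Then $y=O_c(1)$, $a(1-a)=|a|^2>0$ and $1-a+aq=e^{-i\alpha/N}|c|^{1/N}$. For functions on $\{0,\dots,N\}$ we define the bilinear form
\[
\langle p_1,p_2\rangle:=\sum_{k=0}^Nm_kp_1(k)p_2(k),\qquad m_k:=\binom Nka^k(1-a)^{N-k}.
\]
The Krawtchouk polynomials $P_0=1,P_1,\dots,P_N$ are given by
\[
\sum_{j=0}^N\binom Nj^{1/2}|a|^jP_j(k)\tau^j=(1+(1-a)\tau)^k(1-a\tau)^{N-k}=:\mathcal P_\tau(k).
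\]
The polynomial $P_j$ has degree $j$ and leading coefficient $d_j^{-1/2}$, where $d_j:=j!^2\binom Nj|a|^{2j}>0$. By the binomial theorem,
\[
\langle\mathcal P_\tau,\mathcal P_{\tau'}\rangle=(1+|a|^2\tau\tau')^N,\qquad \langle q^k,\mathcal P_\tau\rangle=(1-a+aq+|a|^2(q-1)\tau)^N.
\]
Hence $\langle P_j,P_l\rangle=\delta_{jl}$, and
\[
q^k=\sum_{j=0}^N\gamma_jP_j(k),\qquad \gamma_j=\binom Nj^{1/2}|a|^j(q-1)^j(1-a+aq)^{N-j}.
\]
Since $|\gamma_j|\leq\max(1,|c|)(\sqrt N|a|\theta)^j$, we obtain
\begin{equation}\label{gamma}
\gamma_0=c,\qquad \sum_{j\geq1}|\gamma_j|=O_c(N^{-1/2}).
\end{equation}

\subsection{The new weight}
We use this construction with $c=c_\lambda$ for each $\lambda\in F$, and we usually omit the index $\lambda$. The number
\[
\Omega_\lambda:=\Big(\int_0^\infty\frac{d\tau}{|\tau+w_\lambda|^2}\Big)^{1/2}
\]
is finite and does not depend on $N$. By \eqref{gamma} we can fix $N$ so that
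\begin{equation}\label{choiceN}
\Omega_\lambda\sum_{j\geq1}|\gamma_j|\leq\delta\qquad(\lambda\in F).
\end{equation}

By Dirichlet's approximation theorem there is a sequence $t\to\infty$ along which $e^{it\nu}\to1$ for every $\nu\in\Lambda$. All limits in $t$ refer to this sequence. From now on, implied constants may depend on everything except $t$ and the space variables.

For $\lambda\in F$ put $\eta:=\theta/t$. Since $\Lambda$ is dense, we can choose eigenvalues
\[
z_k=\lambda+\eta\kappa_k\quad(0\leq k\leq N),\qquad \kappa_0=0,\qquad \kappa_k\to k.
\]
For large $t$ all these eigenvalues are distinct. We define
\[
\tilde w_{z_k}:=m_kw_\lambda\qquad(\lambda\in F,\ 0\leq k\leq N),
\]
and $\tilde w:=\rho$ elsewhere. To treat the remaining eigenfunctions, we also fix a finite set $F_1$ with $F\subseteq F_1\subseteq\Lambda$. For $\lambda\in F_1\setminus F$ we read all formulas with $N=0$ and $m_0=\gamma_0=c_\lambda=1$. The weight $\tilde w$ does not depend on $F_1$.

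Let $u_j:=\eta^j\varphi[z_0,\dots,z_j]$ be the scaled divided differences of $z\mapsto\varphi_z$. These functions are real and $u_0=\varphi_\lambda$. With $\mathcal L:=-d^2/dx^2+V_0-\lambda$, we have
\begin{equation}\label{chain}
\mathcal Lu_j=\eta(\kappa_ju_j+u_{j-1}),\qquad u_j(0)=u_j'(0)=0\qquad(j\geq1).
\end{equation}
For $j\geq1$, $u_j\to0$ locally uniformly with all derivatives. By Newton's formula,
\begin{equation}\label{newton}
\varphi_{z_k}=\sum_{j=0}^N(\pi_j(k)+o(1))u_j,\qquad \pi_j(k):=k(k-1)\cdots(k-j+1),
\end{equation}
with coefficients independent of $x$.

We describe $\tilde w$ in the basis $\Phi=(u_{\lambda,j})$, where $\lambda\in F_1$ and $0\leq j\leq N$. From now on $C$, $G$ and $M$ refer to this weight and this basis. The matrix $C$ is block diagonal. By \eqref{smallrho} and \eqref{newton} it tends to the matrix $C^\infty$ whose block with index $\lambda$ is
\begin{equation}\label{Climit}
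C^\infty_{jl}=w_\lambda\langle\pi_j,\pi_l\rangle-\rho_\lambda\delta_{j0}\delta_{l0}.
\end{equation}

\subsection{The Gram matrix}
We show that, as $x$ increases, the functions $u_1,\dots,u_N$ become large one after another. Fix $\lambda\in F$, write $\varphi=\varphi_\lambda$ and $r=r_\lambda$, and put
\[
\sigma_j(x):=\min\Big\{\Big\|\sum_{l=1}^jb_lu_l\Big\|_x:b\in\mathbb R^j,\ |b|=1\Big\}.
\]

\begin{Lemma}\label{growth}
There is $A>0$ such that, for large $t$, for $2\leq x\leq\eta^{-1/(2A)}$ and for $1\leq j\leq N$,
\[
\|u_j\|_x\ll x^A\frac{\eta^j}{r(x)},\qquad \sigma_j(x)\gg\frac{\eta^j}{r(x)}.
\]
\end{Lemma}

\begin{proof}
Let $0\leq y'\leq y\leq x$. Let $\Gamma=\Gamma(\cdot,y')$ solve $\mathcal L\Gamma=0$ with $\Gamma(y')=0$ and $\Gamma'(y')=1$. Its Wronskian with $\varphi$ is constant, so
\[
(\Gamma,\Gamma')=p\,(\varphi,\varphi')+\varphi(y')r^{-2}(-\varphi',\varphi)
\]
for a real function $p$ with $|p(y')|\leq1/r(y')$. Substitution in the differential equation gives $|p'|\ll r(y')/r^2$. By \eqref{decay},
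\[
|\Gamma(y,y')|\ll\frac{r(y)}{r(y')}+r(y)r(y')\int_{y'}^yr^{-2}+\frac{r(y')}{r(y)}\ll x^{O(1)}\frac{r(y')}{r(y)}.
\]
Put $n_j:=\sup_{[0,x]}r|u_j|$. Variation of constants in \eqref{chain} yields $n_j\ll\eta x^{O(1)}(n_j+n_{j-1})$, and $n_0\ll1$. If $A$ is large, then in the stated range
\begin{equation}\label{nj}
n_j\ll x^{A/2-1}\eta^j.
\end{equation}
The upper bound follows from this and \eqref{decay}.

For the lower bound let $v=\sum_{l=1}^jb_lu_l$ with $|b|=1$. It solves $\prod_k(\mathcal L-\eta\kappa_k)v=0$, an equation of order $2N+2$. Green's formula and \eqref{local} give
\[
\Big|\int_0^x\varphi\,\mathcal L^mv\Big|=\big|\varphi'\mathcal L^{m-1}v-\varphi(\mathcal L^{m-1}v)'\big|(x)\ll r(x)\|v\|_x\qquad(1\leq m\leq j).
\]
By \eqref{chain} and $\mathcal Lu_0=0$, the function $\eta^{-m}\mathcal L^mv$ is a combination of $u_0,\dots,u_j$ with bounded coefficients. The coefficient of $u_0$ is $b_m$ plus a bounded linear combination of $b_1,\dots,b_{m-1}$. It therefore has modulus $\gg1$ for some $m\leq j$. Now $\int_0^x\varphi u_0\gg1$, whereas $\int_0^x\varphi u_l=o(1)$ for $l\geq1$ by \eqref{nj}. Hence $r(x)\|v\|_x\gg\eta^m\geq\eta^j$.
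\end{proof}

The matrix $G$ is not bounded as $t\to\infty$, so we work with
\[
B:=(I+G)^{-1},\qquad Z:=B\Phi.
\]
Both are real, $0\leq B\leq I$, and
\begin{equation}\label{Bprime}
B'=-ZZ^\tr.
\end{equation}
In particular, every entry of $Z$ has norm at most one in $L^2$.

Let $\mathcal S$ be the compact set of diagonal matrices whose block with index $\lambda$ has the form
\begin{equation}\label{stair}
\operatorname{diag}\Big(\frac{\rho_\lambda}{1+\rho_\lambda},0,\dots,0,s,1,\dots,1\Big),\qquad 0\leq s\leq1.
\end{equation}
Here $s$ stands in some position $l\in\{1,\dots,N\}$, and both $s$ and $l$ may depend on $\lambda$. If $N=0$, only the first entry is present.

\begin{Lemma}\label{staircase}
As $t\to\infty$ and $x\to\infty$ independently, the distance from $B(x)$ to $\mathcal S$ tends to zero, and $B(x)^{1/2}\Phi^{(m)}(x)\to0$ for every $m\geq0$.
\end{Lemma}

\begin{proof}
Let $v_\lambda$ denote any real combination of $u_{\lambda,0},\dots,u_{\lambda,N}$. Given $\epsilon>0$ and $m$, there are $L$ and $R$ such that, for large $t$ and every interval $J\subseteq[R,\infty)$ of length $L$,
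\begin{equation}\label{flat}
\sup_J|v_\lambda^{(m)}|\leq\epsilon\|v_\lambda\|_{L^2(J)},\qquad \Big|\int_Jv_\lambda v_\nu\Big|\leq\epsilon\|v_\lambda\|_{L^2(J)}\|v_\nu\|_{L^2(J)}\quad(\lambda\neq\nu).
\end{equation}
To see this, translate $J$ to $[0,L]$. As $R,t\to\infty$, the equation $\prod_k(\mathcal L-\eta\kappa_k)v_\lambda=0$ converges to $(d^2/dy^2+\lambda)^{N+1}v=0$, with all derivatives of its coefficients. So it suffices to prove \eqref{flat}, with $\epsilon/2$, for the solutions of the limiting equations. These are spanned by the functions $L^{-1/2}\ell_j(y/L)e^{\pm i\sqrt\lambda y}$ with $j\leq N$, where the $\ell_j$ are the orthonormal polynomials on $[0,1]$. The frequencies $\pm\sqrt\lambda$ are distinct, so these functions are orthonormal up to $O(1/L)$. Their derivatives of any fixed order are $O(L^{-1/2})$. This proves \eqref{flat} for large $L$.

Divide the entries of $\Phi$ into groups. Each $u_{\lambda,0}$ forms an \emph{old} group, and each $(u_{\lambda,1},\dots,u_{\lambda,N})$ forms a \emph{new} group. If $v=b^\tr\Phi$ and $\hat v=\hat b^\tr\Phi$ are real combinations from different groups, then
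\[
\int_0^xv\hat v=o(1)\,(|b|+\|v\|_x)(|\hat b|+\|\hat v\|_x).
\]
For two old groups this is the orthogonality of the $\varphi_\lambda$. For an old and a new group, split the integral at a large fixed point. The new function is $o(|\hat b|)$ before that point, and the old one has small norm after it. For two new groups, cover $[0,x]$ by disjoint intervals as in \eqref{flat} and a remainder in $[0,R+L]$.

Thus deleting the entries of $G$ between different groups multiplies the quadratic form $I+G$ by $1+o(1)$. This changes $B$ by $o(1)$. Moreover,
\[
|B^{1/2}\Phi^{(m)}|=\sup_{b\neq0}\frac{|b^\tr\Phi^{(m)}(x)|}{(b^\tr(I+G)b)^{1/2}}
\]
can be estimated group by group. It tends to zero by \eqref{flat} and the decay of the $\varphi_\lambda$.

An old group contributes the first entry in \eqref{stair}. It remains to consider the Gram matrix $G_*$ of one new group, and we may pass to subsequences. By Lemma \ref{growth} and \eqref{decay}, $\sigma_N(\eta^{-1/(2A)})\to\infty$. Since $\sigma_N$ is increasing in $x$, we get $(I+G_*)^{-1}\to0$ if $x\geq\eta^{-1/(2A)}$. This is \eqref{stair} with $l=N$ and $s=0$.

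For smaller $x$, Lemma \ref{growth} gives
\begin{equation}\label{separated}
\|u_l\|_x=o(\sigma_{l-1}(x))\qquad(2\leq l\leq N).
\end{equation}
We may assume that each $\|u_j\|_x$ has a limit in $[0,\infty]$. If all limits vanish, then $(I+G_*)^{-1}\to I$. Otherwise let $l$ be the last index with non-zero limit. Replacing $u_{l+1},\dots,u_N$ by zero multiplies the form $I+G_*$ by $1+o(1)$. This settles the case $l=1$.

If $l\geq2$, then \eqref{separated} shows that $\sigma_{l-1}(x)\to\infty$. It also shows that the orthogonal projection of $u_l$ onto the span of $u_1,\dots,u_{l-1}$ in $L^2(0,x)$ has coefficients $o(1)$. Subtracting this projection is a change of basis by a matrix $I+o(1)$, which changes $(I+G_*)^{-1}$ by $o(1)$. The Gram matrix is now the direct sum of a matrix $\geq\sigma_{l-1}^2I$, a non-negative number and a zero matrix. So every limit of $(I+G_*)^{-1}$ has the form $\operatorname{diag}(0,\dots,0,s,1,\dots,1)$.
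\end{proof}

\subsection{Completion of the proofs}
\begin{proof}[Proof of Proposition \ref{key}]
Put $K:=B(I+GC)=B+(I-B)C$.

\emph{Step 1: the limiting matrices.} Replace $C$ by $C^\infty$ and $B$ by an element of $\mathcal S$, and consider one block \eqref{stair}. To a vector $y$ we attach the polynomial $p:=\sum_jy_j\pi_j$. By \eqref{Climit}, the entries of $Ky$ are
\[
(Ky)_j=\begin{cases}
(1+\rho_\lambda)^{-1}w_\lambda\langle\pi_0,p\rangle,&j=0,\\
w_\lambda\langle\pi_j,p\rangle,&0<j<l,\\
sy_l+(1-s)w_\lambda\langle\pi_l,p\rangle,&j=l,\\
y_j,&j>l.
\end{cases}
\]
If all entries with $j\neq l$ vanish, then $p=y_ld_l^{1/2}P_l$ and $(Ky)_l=(s+(1-s)w_\lambda d_l)y_l$. The last factor in parentheses is non-zero, because $d_l>0$ and $w_\lambda\notin(-\infty,0]$. So $K$ is invertible; this is also clear for blocks with $N=0$. Let $b_j^\infty:=(\langle P_j,\pi_n\rangle)_{0\leq n\leq N}$, and let $e_l$ be the $l$-th unit vector. Since $(b_j^\infty)^\tr y=\langle P_j,p\rangle$, we have
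\begin{equation}\label{entry}
(b_j^\infty)^\tr K^{-1}e_l=\delta_{jl}\,\frac{d_l^{1/2}}{s+(1-s)w_\lambda d_l}.
\end{equation}

\emph{Step 2: the potential.} We return to the actual matrices. Since $u_j\to0$ locally for $j\geq1$ and $C^\infty_{00}=w_\lambda-\rho_\lambda$, we have $D_{\tilde w}\to D_w$ locally uniformly with all derivatives. Together with Step 1 and Lemma \ref{staircase}, this shows that $K(x)^{-1}$ exists and is bounded, uniformly for $x\geq0$ and large $t$. Hence $\tilde w$ is admissible, and $V_{\tilde w}\to V_w$ locally uniformly with all derivatives.

From $M=CK^{-1}B$ and $C=K+B(C-I)$ we get
\begin{equation}\label{M}
M=B+BQB,\qquad Q:=(C-I)K^{-1}=O(1).
\end{equation}
Every derivative of $\Phi^\tr M\Phi$ is a polynomial without constant term in the quantities $(\Phi^{(m)})^\tr M\Phi^{(n)}$. By \eqref{M} and Lemma \ref{staircase}, these tend to zero as $t,x\to\infty$. Since $V_w-V_0\in\mathcal X$, assertion (1) follows.

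\emph{Step 3: the uniform bound.} Let $f\in L^2$ be real. The second identity in \eqref{ident}, with $I$ in place of $C$, reads
\[
\|f-Z^\tr\mathbf f\|_x^2+\mathbf f^\tr B\mathbf f=\|f\|_x^2.
\]
So $\|f-Z^\tr\mathbf f\|\leq\|f\|$, and $|B\mathbf f|\leq\|f\|$ pointwise. By \eqref{M},
\[
S_{\tilde w}f=(f-Z^\tr\mathbf f)-Z^\tr QB\mathbf f,
\]
whence $\|S_{\tilde w}\|\ll1$. The entries of $S_{\tilde w}\Phi=K^{-1}Z$ are bounded in $L^2$. By \eqref{newton}, so are the functions $S_{\tilde w}\varphi_{z_k}$. Now \eqref{groupbound} gives (2).

\emph{Step 4: the norms.} For $\lambda\in F_1$ put
\[
g_j:=\sum_{k=0}^Nm_kP_j(k)S_{\tilde w}\varphi_{z_k}=b_j^\tr K^{-1}Z,
\]
where $b_j$ is supported in the block $\lambda$ and tends to $b_j^\infty$ by \eqref{newton}. We claim that
\begin{equation}\label{claim}
\|g_0-\psi_\lambda\|\to0,\qquad \limsup\|g_j\|\leq\Omega_\lambda\quad(j\geq1).
\end{equation}
By Lemma \ref{GLlemma} and (1), each $S_{\tilde w}\varphi_{z_k}$ tends to $\psi_\lambda$ locally uniformly. Thus $g_j\to\delta_{j0}\psi_\lambda$ locally uniformly, and we only need to bound the tails.

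Let $\epsilon>0$ be small. Choose $R$ such that $B(x)$ is within $\epsilon$ of $\mathcal S$ for $x\geq R$ and large $t$. Write $g_j=\sum_\iota y_\iota Z_\iota$, where the functions $y_\iota:=b_j^\tr K^{-1}e_\iota$ are bounded. By \eqref{Bprime}, the substitution $s=B_{\iota\iota}(x)$ turns $Z_\iota^2\,dx$ into $|ds|$.

If $\iota=(\nu,0)$, then $\int_R^\infty Z_\iota^2\leq2\epsilon$. Let $\iota=(\nu,l)$ with $l\geq1$. The set where $s\notin(\epsilon,1-\epsilon)$ contributes at most $2\epsilon$ to $\int Z_\iota^2$. At the other points $x\geq R$, the nearby element of $\mathcal S$ has an entry strictly between $0$ and $1$ in position $\iota$. There, up to $O(\epsilon)+o(1)$, the function $y_\iota$ equals \eqref{entry} if $\nu=\lambda$ and vanishes if $\nu\neq\lambda$. So only $\iota=(\lambda,j)$ with $j\geq1$ gives a main term. The substitution $\tau=s/((1-s)d_j)$ shows that
\[
\int_0^1\frac{d_j\,ds}{|s+(1-s)w_\lambda d_j|^2}=\Omega_\lambda^2.
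\]
Therefore $\limsup\|g_j\|_{L^2(R,\infty)}\leq(1-\delta_{j0})\Omega_\lambda+O(\sqrt\epsilon)$. Letting $\epsilon\to0$ and $R\to\infty$ proves \eqref{claim}.

\emph{Step 5: the evolution.} By the choice of $t$ and $z_k$, we have $e^{-itz_k}\to q^k=\sum_j\gamma_jP_j(k)$. The eigenfunctions $S_{\tilde w}\varphi_{z_k}$ are bounded in $L^2$, so
\[
U_{\tilde w}(t)g_0=\sum_km_ke^{-itz_k}S_{\tilde w}\varphi_{z_k}=c_\lambda g_0+\sum_{j\geq1}\gamma_jg_j+o(1).
\]
By (2) and \eqref{claim} we may replace $g_0$ by $\psi_\lambda$ on both sides. For $\lambda\in F$, assertion (3) now follows from \eqref{claim} and \eqref{choiceN}. For $\lambda\in F_1\setminus F$ the sum over $j\geq1$ is empty and $c_\lambda=1$. Since $F_1$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal W$ be the set of admissible weights with
\[
\|V_w-W\|_\infty<\varepsilon,\qquad \sup_t\frac{\|U_w(t)\|}{\omega(|t|)}<1.
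\]
It contains $\rho$. Suppose that $w\in\mathcal W$, that $V_{w_n}\to V_w$ in $\mathcal X$, and that the groups $U_{w_n}$ have a common bound. Then $w_n\in\mathcal W$ for large $n$: we use the common bound for large $|t|$ and norm convergence for bounded $|t|$. This applies to the weights in Proposition \ref{key}. By \eqref{groupbound}, it also applies to small changes of finitely many fixed values of $w$.

Let $\mathcal V$ be the closure of $\{V_w:w\in\mathcal W\}$ in $\mathcal X$. It is a non-empty complete metric space, and its elements satisfy both bounds in the theorem. For $f\in\mathcal F$ and a non-empty open set $O\subseteq L^2$, the set
\[
\mathcal V(f,O):=\{V\in\mathcal V:U_V(t)f\in O\text{ for some }t>0\}
\]
is open in $\mathcal V$. We show that it is dense.

Let $w\in\mathcal W$, and choose a finite sum $g=\sum_{\lambda\in F_0}\beta_\lambda\psi_\lambda\in O$. Write $f=\sum_\nu\alpha_\nu\psi_\nu$. After finitely many arbitrarily small changes of $w$, we may assume by Lemma \ref{nonzero} that $\alpha_\lambda\neq0$ for $\lambda\in F_0$, and also that $w$ has no negative value. The sum $g$, formed with the new eigenfunctions, remains in $O$.

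Take a finite $F\supseteq F_0$ such that $w=\rho$ outside $F$ and $g+\sum_{\nu\notin F}\alpha_\nu\psi_\nu\in O$. Choose $c_\lambda\neq0$ close to $\beta_\lambda/\alpha_\lambda$ for $\lambda\in F_0$, and close to zero for $\lambda\in F\setminus F_0$, so that
\[
f^*:=\sum_{\lambda\in F}c_\lambda\alpha_\lambda\psi_\lambda+\sum_{\nu\notin F}\alpha_\nu\psi_\nu\in O.
\]
By parts (2) and (3) of Proposition \ref{key},
\[
\limsup\|U_{\tilde w}(t)f-f^*\|\leq\delta\sum_{\lambda\in F}|\alpha_\lambda|.
\]
If $\delta$ is small, then $V_{\tilde w}\in\mathcal V(f,O)$ for large $t$, and $V_{\tilde w}\to V_w$. This proves density.

Let $O$ run through a countable base of $L^2$ and $f$ through $\mathcal F$. By Baire's theorem, the sets $\mathcal V(f,O)$ intersect in a dense $G_\delta$-subset of $\mathcal V$. For $V$ in this set, every $f\in\mathcal F$ has a dense orbit under $(U_V(t))_{t\geq0}$. The Conejero--M\"uller--Peris theorem gives the discrete statement for every $h>0$.
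\end{proof}

\begin{proof}[Proof of Theorem \ref{joint}]
As in \cite{DR,BM}, the obstruction is a bilinear form. Here it is supplied by the equation itself. Integration by parts gives $[H_Vf,g]=[f,H_Vg]$ on the domain of $H_V$, and hence $[U_V(t)f,g]=[f,U_V(t)g]$ on $L^2$. So the continuous linear functional
\[
(u,v)\mapsto[u,g]-[f,v]
\]
vanishes on the orbit of $(f,g)$. It is non-zero unless $f=g=0$. In either case the orbit is not dense. The second assertion follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Sufficiency is contained in Theorem \ref{main}. If $H_V\psi=\lambda\psi$ with $\psi\neq0$, then $[U_V(t)f,\psi]=e^{-it\lambda}[f,\psi]$, and these values are not dense in $\mathbb C$. So $H_V$ has no eigenvalue if its semigroup is hypercyclic. If $H_W$ is not non-negative, it has an isolated negative eigenvalue of finite multiplicity. By the continuity of the Riesz projection, $H_V$ then has an eigenvalue whenever $\|V-W\|_\infty$ is small.
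\end{proof}

\begin{Remark*}
In Voronin's theorem the approximating shifts have positive lower density for every target. This cannot be achieved in Theorem \ref{main}. Frequently hypercyclic operators are weakly mixing \cite{GP}, so no $U_V(h)$ is frequently hypercyclic. By \cite{CMP}, neither is the semigroup.
\end{Remark*}

\section{Vertical shifts of analytic functions}\label{shifts}
Our semigroups can be realized by the vertical shifts considered in \cite{So}. Let $\Pi:=\{s\in\mathbb C:\Re s>0\}$, and let $H(\Pi)$ be the space of analytic functions on $\Pi$ with the topology of locally uniform convergence. The semigroup $e^{-sH_V}$ is analytic in $\Pi$, and $e^{-(s+i\tau)H_V}=e^{-sH_V}U_V(\tau)$.

\begin{Theorem}
Let $V$ and $f\in\mathcal F$ be as in Theorem \ref{main}, and put $\Theta(s):=[e^{-sH_V}f,f]$. Let $K\subseteq\Pi$ be compact with connected complement, and let $g$ be continuous on $K$ and analytic in its interior. For all $h,\delta>0$ there is $n\geq1$ such that
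\[
\max_{s\in K}|\Theta(s+ihn)-g(s)|<\delta.
\]
\end{Theorem}

\begin{proof}
Define the continuous map $J:L^2\to H(\Pi)$ by $(Ju)(s):=[e^{-sH_V}u,f]$. Then $JU_V(\tau)f=\Theta(\cdot+i\tau)$. By Theorem \ref{main} and Mergelyan's theorem, it suffices to show that $J$ has dense range.

Let $m$ be a complex measure with compact support in $\Pi$ which annihilates this range, and put $A:=\int e^{-sH_V}dm(s)$. Then $[Au,U_V(\tau)f]=[AU_V(\tau)u,f]=0$ for all $u$ and $\tau$. Since the orbit of $f$ is dense, $A=0$. As $V$ tends to zero, every $E\geq0$ is an approximate eigenvalue of $H_V$. Therefore $\int e^{-sE}dm(s)=0$ for $E\geq0$. Differentiating at $E=0$, we see that $m$ annihilates all polynomials, and these are dense in $H(\Pi)$. The Hahn--Banach theorem finishes the proof.
\end{proof}

For each potential $V_w$, the corresponding function is the general Dirichlet series $\sum_\nu w_\nu[f,\psi_\nu]^2e^{-\nu s}$. It converges absolutely in $\Pi$ and is therefore not universal. Thus $\Theta$ is a locally uniform limit of absolutely convergent Dirichlet series with one fixed set of frequencies, and it is universal in the whole half-plane.

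\section{Multidimensional case}\label{multi}
The map $u\mapsto u(|x|)/(\sqrt{4\pi}\,|x|)$ identifies $H_V$ with the restriction of $-\Delta+V(|x|)$ to the radial functions in $L^2(\mathbb R^3)$. So Theorems \ref{main}--\ref{sharp} also hold for the radial Schr\"odinger equation in three dimensions.

The obstruction in Theorem \ref{joint} applies to $-\Delta+V$ on all of $L^2(\mathbb R^d)$ for every $d\geq1$. Our construction uses the inverse spectral theory of the half-line. We do not know whether Theorem \ref{main} holds on $L^2(\mathbb R^d)$.

\end{document}
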